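\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\as}{\alpha_s}
\newcommand{\sq}{\tilde q}
\newcommand{\go}{\tilde g}
\newcommand{\ch}{\tilde\chi}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\ath}{\operatorname{artanh}}

\begin{document}

\title{NNLO and NNLL Threshold Calculation of the Quark-Gluon Channel in Associated Production of Gauginos and Gluinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quark-gluon channel of associated gluino-wino production, known so far only at its lowest order, is calculated at threshold to next-to-next-to-leading order and resummed to next-to-next-to-leading logarithmic accuracy. For nearly degenerate squarks and gluinos and gaugino masses of equal sign, this channel has the same threshold power as the Born process. Its cross section is shown to be the squark-wino cross section convolved with a finite conversion kernel. The kernel is given in closed form at one loop, for any ratio of the mass splitting to the emitted energy, and its evolution is given at two loops.
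\end{abstract}

\section{Motivation}

In supergravity models with unified gaugino masses and a small scalar mass, the light-flavor squarks lie close to the gluino, and the wino and gluino masses have the same sign. Associated production of a gluino and a wino is then a useful probe of a spectrum too heavy for colored pair production. Berger, Klasen, and Tait computed this process at next-to-leading order (NLO) in SUSY-QCD and found that quark-gluon scattering, which opens at that order, is important at the LHC~\cite{BKT} (see also Ref.~\cite{Spira}). The best published predictions add next-to-leading logarithmic (NLL) resummation in the $q\bar q$ channel~\cite{FKR,Resummino}. They treat the $qg$ channel as power suppressed and leave it at its lowest order. Leading logarithms in $qg$ channels have been resummed for color-singlet production, where the soft quark comes from an incoming parton~\cite{NLP}.

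In this paper we show that for these spectra the $qg$ channel is not power suppressed. The Born process is a P wave, while a slightly off-shell squark can be produced in an S wave and turn into a gluino by emitting a soft quark. To all orders in $\as$, at an energy $E$ above threshold,
\begin{equation}
\hat\sigma_{qg\to\go\ch X}(E)=\int_0^E d\omega\,K(\omega)\,
\hat\sigma_{qg\to\sq\ch X}(E-\omega),
\label{master}
\end{equation}
where each cross section is a function of the energy above its own threshold. We calculate $K$ at one loop and its evolution at two loops; the result is Eq.~(\ref{kernel}). With the known NLO squark-gaugino cross section~\cite{sqchi}, it determines the entire leading threshold term of the $qg$ channel at next-to-next-to-leading order (NNLO). It also resums the channel to next-to-next-to-leading logarithmic (NNLL) accuracy. The general NNLL formulas for heavy colored particles~\cite{BFS,CMS} cover the $q\bar q$ channel but miss this contribution.

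We use the threshold factorization of Ref.~\cite{BFS}. Off-shell squarks are treated as in unstable-particle effective theory~\cite{BCSZ}, which Ref.~\cite{FSWwidth} applied to the resonant part of squark and gluino pair production. The symmetry argument for the anomalous dimension extends an abelian one from beta decay~\cite{BHP}. As in these works, factorization is derived by power counting of momentum regions. All results are analytic and partonic.

\section{NNLO SUSY-QCD Formalism}

Let $m$ and $m_\chi$ be the gluino and wino pole masses, and define
\[
M=m+m_\chi,\quad E=\sqrt{\hat s}-M,\quad \beta^2=\frac{2E}{M},\quad
p^2=\frac{2mm_\chi E}{M},\quad \Delta=m_{\sq}-m .
\]
We take $m_\chi$ and $|m-m_\chi|$ to be of order $m$, and $|\Delta|\lesssim E\ll m$. The squarks are degenerate and unmixed, the $n_f=6$ quarks are massless, and SU(2) breaking is neglected. We work to lowest order in the quark-squark-wino coupling $y$, which is $g_2$ for a charged wino and $g_2/\sqrt2$ for a neutral one. The coupling $\as$ is in the $\overline{\rm MS}$ scheme with squarks and gluino decoupled. The gaugino masses are real and of equal sign unless stated otherwise. An electroweak squark width is included by $\Delta\to\Delta-i\Gamma_{\sq}/2$.

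\paragraph{Power counting.}
Summed over spins and colors, the Born $q\bar q$ matrix element is
\[
\sum|\mathcal M|^2=8g_s^2y^2\left[\frac{(m^2-t)(m_\chi^2-t)}{(t-m_{\sq}^2)^2}
+(t\to u)-\frac{2mm_\chi\hat s}{(t-m_{\sq}^2)(u-m_{\sq}^2)}\right].
\]
The bracket vanishes at threshold, where $t=u=-mm_\chi$. Its first nonzero term is $(p^2/m^2)(m/m_\chi+m_\chi/m-2\cos^2\theta)$, so
\begin{equation}
\hat\sigma^{\rm LO}_{q\bar q}=\frac{\as y^2p^3}{27M^3m^3m_\chi}\,(3m^2+3m_\chi^2-2mm_\chi).
\label{born}
\end{equation}

The S wave is absent to all orders, by the CP rule familiar from neutralino pairs~\cite{Choi}. Take the neutral wino and a diagonal color generator. Two Majorana fermions with equal CP phases have $CP=-1$ in an S wave. The incoming $q_L\bar q_R$ pair has $J_z=\pm1$, so an S wave requires $J=1$, and then the pair has $CP=+1$. Color and SU(2) invariance extend the rule to all components.

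Squark production, $qg\to\sq\ch$, does have an S wave. At threshold only the $s$-channel graph survives for transverse gluon polarizations. It gives $\sum|\mathcal M|^2=8g_s^2y^2m_\chi/M$, and hence
\begin{equation}
\hat\sigma^{\rm LO}_{\sq\ch}=\frac{\as y^2m_\chi\,p}{24M^4}.
\label{bornsq}
\end{equation}

The process $qg\to\go\ch X$ requires a soft quark in $X$. Its phase space and spin sum scale as $E^3$, so emission from a hard subgraph costs $\beta^6$ in the rate. Emission next to a propagator of virtuality $mE$ costs only $\beta^2$. There are three such possibilities.
\begin{itemize}
\item[(a)] The incoming quark becomes a gluon. The hard process is $gg\to\go\ch$, which vanishes by SU(2) invariance.
\item[(b)] The incoming gluon becomes an antiquark. The hard process is $q\bar q\to\go\ch$, whose amplitude carries a further factor $\beta$.
\item[(c)] An outgoing squark becomes a gluino. The hard process is the S wave of Eq.~(\ref{bornsq}).
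\end{itemize}
Collinear loops dress (a) and (b) but multiply the same hard amplitudes, and operators with extra collinear fields cost at least one more power of $\beta$~\cite{DY}. Thus (c) gives a cross section of order $\beta^3$, like Eq.~(\ref{born}), and the rest of the $qg$ channel is smaller by $\mathcal O(\beta)$. Initial states other than $q\bar q$, $qg$, and $\bar qg$ require two soft quarks and start at $\beta^5$. The $\bar qg$ channel follows from $qg$ by CP.

\paragraph{Factorization.}
Soft partons, with momenta of order $E$, do not change the heavy-particle momentum $p\sim m\beta$ at leading power. The kinetic energy is the same before and after the conversion, so it enters only through the two-body phase space. The soft interactions are those of a static squark $\phi$ and a static gluino $\lambda$,
\begin{equation}
\mathcal L=\phi^\dagger(iD_0-\Delta)\phi+\lambda^\dagger iD_0\lambda
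+\left[C(\mu)\,\mathcal O+{\rm h.c.}\right],\qquad
\mathcal O=\lambda^{a\dagger}q^\dagger T^a\phi ,
\end{equation}
where $q$ is the two-component quark field and the spins are coupled to zero. Since $C\propto g_s/\sqrt m$, each insertion of $\mathcal O$ costs $\beta$ in the amplitude, and only one is needed.

The incoming quark and gluon decouple into light-like Wilson lines $Y_1$ and $\mathcal Y_2$~\cite{BFS}. The squark is then created by $\mathcal P=\phi^\dagger T^eY_1\mathcal Y_2^{ed}$. Define
\begin{align}
S_0(\omega)&=\sum_X\delta(\omega-E_X)\,\big|\langle\sq X|\mathcal P(0)|0\rangle\big|^2,\\
S(\omega)&=\sum_X\delta(\omega-E_X)\,\Big|\,C\int_0^\infty dt\,
\langle\go X|{\rm T}\,\mathcal O(t,\mathbf 0)\,\mathcal P(0)|0\rangle\Big|^2 ,
\end{align}
with colors averaged so that $S_0=\delta(\omega)$ at lowest order. The squark has no spin and the wino has no color, so there are no spin correlations and no Coulomb singularities. The two cross sections therefore contain the same hard function $H$:
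\[
\hat\sigma_{\sq\ch}(E)=H\int_0^E d\omega\,S_0(\omega)\sqrt{E-\omega},\qquad
\hat\sigma_{qg}(E)=H\int_0^E d\omega\,S(\omega)\sqrt{E-\omega}.
\]
Define $K$ by $S=K\otimes S_0$, which is a division after a Laplace transform. This gives Eq.~(\ref{master}), up to relative corrections $\mathcal O(\beta)$.

At leading power both cross sections obey the same diagonal evolution equation in the factorization scale. Indeed, off-diagonal evolution brings in either the vanishing $gg$ process or the $q\bar q$ process with another factor $\beta^2$. Hence $K$ is finite and scale independent. The ratio $K/|C|^2$ involves only soft fields and does not depend on $m$. All large logarithms in $K$ are therefore generated by the running of $C$.

\paragraph{The kernel at one loop.}
Let $\Gamma(\omega)$ be the rate at which $C\mathcal O$ turns a squark at rest into a gluino and massless partons of total energy $\omega$. It equals the width for $\sq\to\go X$ at mass splitting $\omega$, and at lowest order it is $2C_F\as\omega^2/m$. The integral over $t$ gives $i/(\omega-\Delta)$, so at tree level
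\begin{equation}
K(\omega)=\frac{\Gamma(\omega)}{2\pi|\omega-\Delta|^2}.
\label{tree}
\end{equation}

For the correction, write each beam line as $Y_i=Y_vW_i$, where $Y_v$ is a static line from $t=-\infty$ to $0$. Since $T^e$ is an invariant tensor, $\mathcal P=\phi^\dagger Y_vT^eW_1\mathcal W_2^{ed}$. The squark line now extends to $t=-\infty$. Each $W_i$ radiates through a conserved current, that of the beam line minus that of the static line. We sort the one-gluon diagrams, real and virtual, by the number of gluon ends attached to the $W_i$.

With no end attached, the diagrams describe the decay of a static squark. They give Eq.~(\ref{tree}) with $\Gamma$ at one loop. With both ends attached, they give the corresponding terms of $S_0$, convolved with the tree kernel.

With one end attached, the rest of the diagram is a linear functional of the current of $W_i$. After the sum over final states this functional is rotationally invariant, because $\phi$ and $\mathcal O$ are scalars. We may therefore average the current over directions. Both beam lines then become the same spherical shell, collapsing at the speed of light, and their color charges add up to that of the squark.

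A radial current has no transverse part. In Coulomb gauge it emits no real gluon and acts only through the instantaneous potential of the shell minus that of a point charge. This difference vanishes for $t>0$. Its effect on the heavy line thus precedes the conversion and is the same as in $S_0$. What remains is its effect on the quark field, through the potential
\begin{equation}
V(t,r)=a\,\as\,\theta(-t)\left[\frac1{\max(r,|t|)}-\frac1r\right],\qquad
a=C_F-\frac{C_A}2=-\frac16 .
\end{equation}
The color factor follows from $T^cT^bT^c=aT^b$. The averaged charge density is $\theta(-t)[\delta(r-|t|)/(4\pi r^2)-\delta^3(\mathbf r)]$, and so
\begin{equation}
\tilde V(\Omega,Q)=\int d^4x\,e^{i\Omega t-i\mathbf Q\cdot\mathbf r}\,V
=-\frac{4\pi i\,a\as}{\Omega Q^2}\left[\frac\Omega Q\ath\frac Q\Omega-1\right].
\end{equation}

This potential creates the observed quark, of energy $k=\omega$, together with an antiquark of energy $l$ that is later absorbed by $\mathcal O$. Let $\xi_{\mathbf k}$ be the unit quark spinor, and let $P_-(\mathbf l)$ project on the negative-energy mode with wave vector $\mathbf l$. To first order in $V$, for $t>0$,
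\[
\langle\mathbf k|q^\dagger(t,\mathbf 0)|0\rangle=\xi_{\mathbf k}^\dagger e^{ikt}
+i\int\frac{d^3l}{(2\pi)^3}\,\xi^\dagger_{\mathbf k}P_-(\mathbf l)\,e^{-ilt}\,\tilde V(\Omega,Q),
\]
with $\Omega=k+l$ and $Q=|\mathbf k-\mathbf l|$. Integrate with $\int_0^\infty dt\,e^{-i\Delta t}$ and use $\xi_{\mathbf k}^\dagger P_-\xi_{\mathbf k}=(1-\cos\theta_{kl})/2$. The squared amplitude is multiplied by $1+2\,{\rm Re}\,R$, where
\begin{equation}
R=-i(k-\Delta)\int\frac{d^3l}{(2\pi)^3}\,\frac{1-\cos\theta_{kl}}2\,
\frac{\tilde V(\Omega,Q)}{l+\Delta-i0}.
\end{equation}
This integral converges in four dimensions. With $x=Q/\Omega$ and $x_0=|k-l|/\Omega$ it becomes
\[
R=-\frac{a\as}{4\pi}\,\frac{k-\Delta}{k^2}\int_0^\infty\frac{\Omega\,dl}{l+\Delta-i0}
\int_{x_0}^1dx\left(1-\frac{x_0^2}{x^2}\right)(\ath x-x).
\]
The inner integrand has the primitive $(x+x_0^2/x)\ath x+\frac12(1+x_0^2)\ln(1-x^2)-\frac12x^2$. The inner integral is therefore $2k^2w(l/k)/\Omega^2$, with
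\[
w(u)=\ln(1+u)+u^2\ln(1+1/u)-u .
\]
Setting $\delta=(\Delta-i0)/\omega$, we obtain
\begin{equation}
R=-\frac{a\as}{2\pi}F(\delta),\qquad
F(\delta)=\int_0^\infty du\,w(u)\left[\frac1{u+\delta}-\frac1{u+1}\right].
\end{equation}

To evaluate $F$ we need
\[
B(\delta)=\int_0^\infty du\,\frac{\ln(1+1/u)}{u+\delta}=\Li(1-\delta)+\frac12\ln^2\delta+\frac{\pi^2}6 ,
\]
which follows from $B'=\ln\delta/[\delta(1-\delta)]$ and $B(\infty)=0$. Split $\ln(1+u)=\ln u+\ln(1+1/u)$ and divide $u^2$ and $u$ by $u+\delta$. With a large upper cutoff, this gives
\[
\int_0 du\,\frac{w(u)}{u+\delta}=(1+\delta^2)B(\delta)-\frac12\ln^2\delta-\delta\ln\delta-\delta
+(\text{terms independent of }\delta).
\]
Subtracting the value at $\delta=1$ yields
\begin{equation}
F(\delta)=(1+\delta^2)\Li(1-\delta)+\frac{\delta^2}2\ln^2\delta-\delta\ln\delta+1-\delta
-\frac{\pi^2}6(1-\delta^2).
\label{F}
\end{equation}

For equal masses $F(0)=1$. Two other limits serve as checks. First, $F(1)=0$, in accord with the cancellation of non-factorizable corrections for an inclusive resonance~\cite{FKM}. Second, for $\Delta\gg\omega$ we find $R\to(a\as/4\pi)\ln^2\delta$. In the eikonal approximation, the attachments of a gluon from a beam line to the quark and to the heavy line cancel at beam angles $\theta^2<k/l$. The uncanceled region gives $(a\as/2\pi)\int_k^\Delta(dl/l)\int_{k/l}^1d\theta^2/\theta^2$, which is the same double logarithm.

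\paragraph{Matching and evolution.}
The anomalous dimension of $C$ and the one-loop rate $\Gamma$ can be fixed by their color structure. Let the heavy line change from any representation $R_1$ to $R_2$, with $\mathbf T_1=\mathbf T_2+\mathbf T_q$, and set
\[
a=\mathbf T_q\cdot\mathbf T_1,\qquad b=-\mathbf T_q\cdot\mathbf T_2,\qquad
c=\mathbf T_1\cdot\mathbf T_2 .
\]
Then $a+b=C_F$, and the two heavy Casimirs are $a+c$ and $b+c$. For the squark and gluino, $a=-1/6$ as before and $b=3/2$.

The tripole $f^{def}T_1^dT_2^eT_q^f$ vanishes by color conservation. One-loop color factors are thus linear in $a,b,c$, and two-loop ones are quadratic in $a,b,c,C_A,n_f$. The operator renormalizes multiplicatively, since a static line does not couple to spin. Three facts constrain the anomalous dimension.
\begin{enumerate}
\item Add an abelian gauge field under which both heavy particles have the same charge and the quark is neutral. This shifts $c$ at fixed $a$ and $b$, but it only adds an infinite straight line, which has no effect. The terms $c$, $c^2$, $ca$, and $cb$ are therefore absent.
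\item For a colorless quark, $a=b=0$, the heavy line is straight and is not renormalized. All terms without a factor $a$ or $b$ are therefore absent.
\item The operators $\mathcal O$ and $\mathcal O^\dagger$ have the same anomalous dimension, which is thus symmetric under $a\leftrightarrow b$.
\end{enumerate}
Through two loops the anomalous dimension is then a function of $a+b$ plus a multiple of $ab$. At $a=0$ the operator is the static heavy-light current~\cite{HL}. In QED, with heavy charges $Z+1$ and $Z$, we have $ab=-Z(Z+1)$, and the two-loop coefficient contains $-8\pi^2Z(Z+1)$~\cite{BHP}. These two cases fix everything. With $d\ln C/d\ln\mu=\sum_n\gamma_n(\as/4\pi)^{n+1}$, we have $\gamma_0=-3C_F$ and
\begin{align}
\gamma_1&=C_F\left[C_F\Big(\frac52-\frac{8\pi^2}3\Big)
+C_A\Big(\frac{2\pi^2}3-\frac{49}6\Big)+\frac53n_f\right]+8\pi^2ab\nonumber\\
&=-\frac{254}9-\frac{110\pi^2}{27}+\frac{20}9n_f .
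\label{gamma}
\end{align}

The first fact also removes $c$ from the one-loop rate, which is then linear in $a$ and $b$. At $a=0$ it is the spectral density of the heavy-light current~\cite{rho}. At $a=-b$ the quark moves in a static Coulomb field, and the correction is the Fermi factor $1-\pi a\as$. Hence
\begin{equation}
\Gamma(\omega)\propto|C(\mu)|^2\omega^2\left\{1+\frac\as\pi\left[C_F\Big(\frac{17}4+\frac{\pi^2}3
-\frac32\ln\frac{2\omega}\mu\Big)-\pi^2a\right]\right\}.
\label{soft}
\end{equation}
The full NLO squark width was computed by Beenakker, H\"opker, and Zerwas~\cite{BHZ}. Its limit for a small splitting $\omega$ is, with their $n_f+1$ written as our $n_f$,
\[
\Gamma=\frac{2C_F\as(m)\omega^2}m\left\{1+\frac\as\pi\left[\frac{3C_F}2\ln\frac m{2\omega}
+4C_F+\frac{5C_A}6-\frac{3n_f}4+\pi^2\Big(\frac{C_A}2-\frac{2C_F}3\Big)\right]\right\}.
\]
Equation~(\ref{soft}) reproduces its logarithm and both $\pi^2$ terms. With $a=C_A/2$ it also reproduces the different $\pi^2$ terms that Ref.~\cite{BHZ} finds for gluino decay. The rational remainder is the matching correction, $|C(m)|^2\propto\as(m)[1+c_h\as(m)/\pi]$, with
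\begin{equation}
c_h=\frac{5C_A}6-\frac{C_F}4-\frac{3n_f}4=\frac{13}6-\frac{3n_f}4 .
\end{equation}

We now evolve $C$ to a scale $\mu_s\sim E$ and collect the pieces:
\begin{equation}
\boxed{\;K(\omega)=\frac{4\as(m)}{3\pi m}\,\frac{\omega^2}{|\omega-\Delta|^2}\,U(\mu_s)
\left[1+\frac{\as(m)}\pi c_h+\frac{\as(\mu_s)}\pi\kappa(\omega)\right]\;}
\label{kernel}
\end{equation}
where
\begin{align}
\kappa(\omega)&=\frac{17}3+\frac{11\pi^2}{18}-2\ln\frac{2\omega}{\mu_s}
+\frac16\,{\rm Re}\,F\Big(\frac{\Delta-i0}\omega\Big),\\
U(\mu_s)&=\left[\frac{\as(\mu_s)}{\as(m)}\right]^{4/\beta_0}
\left[1-\Big(\frac{\gamma_1}{\beta_0}+\frac{4\beta_1}{\beta_0^2}\Big)
\frac{\as(\mu_s)-\as(m)}{4\pi}\right],
\end{align}
with $\beta_0=11-2n_f/3$ and $\beta_1=102-38n_f/3$. Relative to the tree kernel, Eq.~(\ref{kernel}) contains all terms $\as^n\ln^n(m/E)$ and $\as^{n+1}\ln^n(m/E)$, as NNLL accuracy requires.

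\section{NNLO and NNLL Cross Sections}

We begin with $\Delta\le0$, where no squark can go on shell and its width may be dropped. The tree kernel gives the threshold limit of the NLO result,
\begin{equation}
\hat\sigma^{\rm NLO}_{qg}=\frac{4\as E}{3\pi m}\,f\Big(\frac\Delta E\Big)\,\hat\sigma^{\rm LO}_{\sq\ch}(E),
\end{equation}
where
\[
f(x)=\int_0^1dz\,\frac{z^2\sqrt{1-z}}{(z-x)^2}
=\frac23-5x+\frac{x(4-5x)}{2\sqrt{1-x}}\ln\frac{\sqrt{1-x}+1}{\sqrt{1-x}-1}.
\]
For $|\Delta|\gg E$ we have $f\to16/(105x^2)$, and the channel becomes a power correction. For equal masses,
\begin{equation}
\frac{\hat\sigma^{\rm NLO}_{qg}}{\hat\sigma^{\rm LO}_{q\bar q}}\;\longrightarrow\;
\frac\as{2\pi}\,\frac{mm_\chi}{3m^2+3m_\chi^2-2mm_\chi}\qquad(E\to0).
\end{equation}
This ratio does not vanish at threshold. It is small at parton level, at most $\as/8\pi$, but in $pp$ collisions it is multiplied by the ratio of the $qg$ and $q\bar q$ luminosities.

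For the NNLO term we set all scales to $m$ and write $\ell=\ln(8E/m)$. The threshold form of the NLO squark-wino cross section is~\cite{BCFMS}
\[
\hat\sigma_{\sq\ch}=\hat\sigma^{\rm LO}_{\sq\ch}\Big[1+\frac\as\pi s(E)\Big],\qquad
s(E)=\frac{13}3\ell^2-\frac{56}3\ell+h .
\]
The constant $h$ depends on $m_\chi/m$ and is fixed by the existing NLO calculations~\cite{sqchi}; we do not recompute it. The NNLO correction to the $qg$ channel is then
\begin{equation}
\delta\hat\sigma^{\rm NNLO}_{qg}=\frac{4\as^2}{3\pi^2m}\int_0^Ed\omega\,
\frac{\omega^2}{(\omega-\Delta)^2}\,\hat\sigma^{\rm LO}_{\sq\ch}(E-\omega)
\big[s(E-\omega)+c_h+\kappa(\omega)\big].
\label{nnlo}
\end{equation}

For $\Delta=0$ the integral is elementary. With $z=\omega/E$ and weight $\sqrt{1-z}$, the averages of $\ln(1-z)$, $\ln^2(1-z)$, and $\ln z$ are $-2/3$, $8/9$, and $2\ln2-8/3$. We find
\begin{equation}
\hat\sigma_{qg}=\frac{\as^2y^2p^3}{54\pi m^2M^3}\left\{1+\frac\as\pi\left[\frac{13}3\ell^2
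-\frac{238}9\ell+\frac{800}{27}+\frac{11\pi^2}{18}-\frac{3n_f}4+h\right]\right\}.
\label{equal}
\end{equation}
The constant $h$ drops out of the ratio to squark production at the same excess energy:
\begin{equation}
\frac{\hat\sigma_{qg}}{\hat\sigma_{\sq\ch}}=\frac{8\as E}{9\pi m}\left\{1+\frac\as\pi\left[
-\frac{70}9\ell+\frac{800}{27}+\frac{11\pi^2}{18}-\frac{3n_f}4\right]\right\}.
\end{equation}

For the resummation we take Mellin moments in $M^2/\hat s$. At large $N$, Eq.~(\ref{master}) becomes
\begin{equation}
\hat\sigma_{qg}(N)=\tilde K(N)\,\hat\sigma^{\rm LO}_{\sq\ch}(N)\,g_0\,e^{G(N)},\qquad
\tilde K(N)=\int_0^\infty d\omega\,e^{-2N\omega/M}K(\omega).
\label{res}
\end{equation}
Here $g_0=1+\mathcal O(\as)$ is fixed by matching to $s(E)$. The exponent is the known one for a heavy particle with Casimir $C_R$, produced by partons whose Casimirs sum to $C_{12}$~\cite{BFS,CMS,Vogt}:
\[
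G=\int_0^1dz\,\frac{z^{N-1}-1}{1-z}\left[C_{12}\int_{\mu_F^2}^{(1-z)^2M^2}\frac{dq^2}{q^2}A(\as(q))
+D\big(\as((1-z)M)\big)\right].
\]
The function $A=\as/\pi+\dots$ is the three-loop cusp anomalous dimension per unit Casimir~\cite{MVV}, and
\begin{align*}
D={}&-C_R\frac\as\pi+\Big(\frac\as{4\pi}\Big)^2\bigg\{\frac{C_{12}}2\Big[C_A\Big(56\zeta_3+\frac{88\pi^2}9-\frac{1616}{27}\Big)
+n_f\Big(\frac{224}{27}-\frac{16\pi^2}9\Big)\Big]\\
&\hspace{3.2cm}-C_R\Big[C_A\Big(\frac{460}9-\frac{4\pi^2}3+8\zeta_3\Big)-\frac{88}9n_f\Big]\bigg\}.
\end{align*}
In Eq.~(\ref{res}) we have $C_{12}=C_F+C_A$ and $C_R=C_F$. The heavy Casimir is that of the squark, although the observed particle is a gluino. At relative order $\as^n$, Eq.~(\ref{res}) fixes the four highest powers of $\ln N$. The $q\bar q$ channel has the same exponent with $C_{12}=2C_F$ and $C_R=C_A$, and no kernel; P waves are treated in Ref.~\cite{Pwave}. By the power counting of Sec.~2, the sum of these channels is the complete NNLL cross section at leading power.

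For equal masses, the choice $\mu_s=M/\bar N$ with $\bar N=Ne^{\gamma_E}$ removes the logarithm in $\kappa$ and gives
\begin{equation}
\tilde K(N)=\frac{2\as(m)M}{3\pi mN}\,U\Big(\frac M{\bar N}\Big)
\left[1+\frac{\as(m)}\pi c_h+\frac{\as(M/\bar N)}\pi\Big(\frac{35}6+\frac{11\pi^2}{18}\Big)\right].
\end{equation}
For $n_f=6$, the correction to the kernel at first order is $(\as/\pi)[9.53+2\ln(m\bar N/M)]$. At $\as=0.085$ the constant alone raises the channel by $26\%$, in addition to the corrections to squark production.

For $0<\Delta<E$ the squark can be resonant. In the narrow-width limit, $|\omega-\Delta|^{-2}$ becomes $(2\pi/\Gamma_{\sq})\delta(\omega-\Delta)$ plus the Hadamard finite part of $(\omega-\Delta)^{-2}$. Since $F(1)=0$, the first term gives squark production times the branching fraction into a gluino. This term, with its own power corrections, is conventionally counted as squark production. The finite part gives the on-shell-subtracted cross section, and Eq.~(\ref{nnlo}) holds with this prescription. Matching to a fixed-order program requires the same subtraction in both.

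In an NLO calculation the $qg$ channel appears at its lowest order, so the scale dependence of its leading threshold term is uncompensated. Equation~(\ref{master}) removes this defect. The kernel is independent of $\mu_F$, and its dependence on $\mu_s$ cancels between $U$ and $\kappa$ at relative order $\as$. The channel inherits the NLO and resummed scale compensation of squark production.

The same kernel determines the wino momentum spectrum near threshold, and with it the transverse momentum distribution. Fixing the wino momentum $\mathbf p_\chi$ fixes the soft energy, so $d\hat\sigma_{qg}/d^3p_\chi$ is isotropic and proportional to $S(E-p_\chi^2M/(2mm_\chi))$, with $S=K\otimes S_0$.

Finally, we state the range of these results. A relative phase $\varphi$ between the gaugino masses restores an S-wave $q\bar q$ amplitude of order $\varphi$. Mechanism (b) then adds terms of order $\beta^3\varphi$ and $\beta^3\varphi^2$. These are at most an $\mathcal O(\beta)$ fraction of the total, which is of order $\beta(\varphi^2+\beta^2)$, so the sum of channels remains complete at leading power. For a bino, our results cover the diagrams in which the bino couples to the incoming quark line; the loop-induced process $gg\to\go\ch$~\cite{Gounaris} and mechanism (a) must be added. We have not calculated the two-loop constant of the $q\bar q$ channel or the power corrections away from threshold, and we have not evaluated hadronic rates.

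\end{document}
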